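\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}
\title{$SU(3)$ Flavor Symmetry and Exact Proton Stability\\ in Supersymmetric Extra U(1) Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an $E_6$ inspired supersymmetric model, based on
$SU(3)_c\times SU(2)_W\times U(1)_Y\times U(1)_X\times SU(3)_F$,
in which the center of the gauged flavor group makes the proton exactly stable.
The exotic quarks decay through renormalizable couplings, and no vacuum alignment is needed to protect the proton.
We show that $S_4\times Z_2$ cannot give such an anomaly-free protection,
and that $SU(3)$ is the only connected simple group which can.
We then classify its assignments to the three ${\bf 27}$ multiplets.
Exactly three stabilize the proton and are anomaly-free without further fields,
and in all three the exotic quarks are leptoquarks.

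We give two models. In the first, one adjoint flavon generates a common hierarchy $1:\epsilon:\epsilon^2$
for down-type quarks, charged leptons, higgsinos and exotic quarks.
In the second, the flavor group is $\Delta(27)$, which has the smallest order
for which the protecting element can be a commutator of flavor transformations.
\end{abstract}

\section{Introduction}

Supersymmetry protects the electroweak scale of the standard model (SM),
whose gauge group is $G_{SM}=SU(3)_c\times SU(2)_W\times U(1)_Y$.
Its minimal realization leaves several questions open, and three of them concern us here:
\begin{enumerate}
\item Why is the higgsino mass $\mu$ far below the Planck scale $M_P$?
\item Why is the proton so stable?
\item What is the role of the three generations, and why are their masses hierarchical?
\end{enumerate}

The first question has a well-known answer in the $E_6$ inspired extra U(1) model,
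where $\mu$ is the vacuum expectation value (VEV) of a singlet charged under $U(1)_X$ \cite{extra-u1}.
This answer makes the second question harder, because anomaly cancellation requires light exotic quarks which mediate proton decay.
The usual remedy is to impose a baryon or lepton parity \cite{e6ssm}.
These parities are anomalous, so they are not gauge symmetries and need not be respected by gravity \cite{kw}.

Daikoku and Okada proposed to connect the second question with the third \cite{do}, building on ref.~\cite{hk}.
In their model an $S_4\times Z_2$ flavor symmetry forbids the dangerous couplings,
and a very small breaking of it lets the exotic quarks decay before nucleosynthesis.
The same breaking brings proton decay back.
Their later estimate confines the breaking scale to $(0.5-1.8)\times10^{12}$ GeV for exotic quarks of 10 TeV \cite{do2}.
They also found charge assignments and VEV directions which remove the leading amplitudes \cite{do2,do3}.
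The group $\Delta(27)$ has been used in the extra U(1) model together with a separate symmetry for the proton \cite{hk2},
and in another setting to forbid the leading $R$-parity violating operators \cite{mpv}.

Exact proton stability follows from the anomaly-free selection rule $\Delta B=0$ mod 3, known as baryon triality \cite{b3}.
It has been obtained from a $U(1)'$ with suitably chosen charges \cite{llm},
from a lepton-flavored $U(1)$ \cite{dgt}, and from color-flavor unification with a lepton flavor $SU(3)$ \cite{dgt,dk}.
As we will see, no $U(1)$ in $E_6$ can supply it, and the lepton flavor $SU(3)$ has a mixed anomaly with $U(1)_X$.

Here we show that the three ${\bf 27}$ multiplets admit different anomaly-free $SU(3)$ flavor symmetries,
which act on the Higgs generations, and that their center supplies this rule.
The selection rule is the known one.
Our results are its origin in the extra U(1) model, with no new Abelian factor and no new field charged under $G_{SM}\times U(1)_X$,
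the complete list of the $SU(3)$ symmetries which realize it, and the resulting mass hierarchy.

Section 2 contains the classification and the proof of proton stability.
Sections 3 and 4 present a model with the full $SU(3)_F$ (model A) and one with $\Delta(27)$ (model B).
Section 5 treats the symmetry breaking and the remaining anomalies, and section 6 collects the results.
Input masses and charge tables are in the appendix.

\section{The Extra U(1) Model with $SU(3)$ Flavor Symmetry}

\subsection{The Extra U(1) Model}

We use the gauge group and notation of ref.~\cite{do}.
The high energy gauge group is $G_2=G_{SM}\times U(1)_X\times U(1)_Z\subset E_6$.
There are three generations of each of the eleven species
\begin{equation}
{\bf 27}=\{Q,U^c,E^c,D^c,L,N^c,H^D,g^c,H^U,g,S\},
\end{equation}
with the charges $y=6Y$, $x$ and $z$ of Table 1. We call $g$ and $g^c$ the $g$-quarks.
Singlets $\Phi$ and $\Phi^c$ with $z=\pm8$ break $U(1)_Z$ and leave $R$-parity.
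With generation indices omitted, the trilinear couplings are
\begin{align}
W_0&=Y^UH^UQU^c+Y^DH^DQD^c+Y^EH^DLE^c+Y^NH^ULN^c+Y^M\Phi N^cN^c,\\
W_S&=kSgg^c+\lambda SH^UH^D,\\
W_{DQ}&=\lambda^{(1)}QQg+\lambda^{(2)}g^cU^cD^c,\\
W_{LQ}&=\lambda^{(3)}gE^cU^c+\lambda^{(4)}g^cLQ+\lambda^{(5)}gD^cN^c.
\end{align}
When the diquark terms $W_{DQ}$ and the leptoquark terms $W_{LQ}$ are both present,
scalar $g$-quark exchange generates proton decay operators such as
\begin{equation}
{\cal O}=QQ\,U^{c\dagger}E^{c\dagger}. \label{op}
\end{equation}
This operator has $y=x=z=0$. Therefore no subgroup of $G_2$ forbids it.

\subsection{Condition on the Flavor Symmetry}

We first determine which flavor groups can forbid proton decay.
Let $F$ be a finite or compact Lie group which commutes with $G_2$ and with supersymmetry.
Since the eleven species have different gauge charges, $F$ acts on the generation index of each.
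We allow any further superfields which are singlets of $G_{SM}\times U(1)_X$, and we do not use the Green-Schwarz mechanism.
We require a realistic vacuum, in the following sense:
\begin{enumerate}
\item Color, electromagnetism and $R$-parity are unbroken.
\item After the VEVs of the further singlets are inserted, none of $Y^{U,D,E,N}$, $k$ and $\lambda$ vanishes identically.
The higgsino mass matrix $\mu$ is nonsingular.
\item The charged fermions are massive and the three light neutrinos are Majorana particles.
The masses in each sector are non-degenerate, and no element of the Cabibbo-Kobayashi-Maskawa (CKM)
or Maki-Nakagawa-Sakata (MNS) matrix vanishes.
\end{enumerate}
We say that $F$ {\em stabilizes the proton} if some element $u=f\gamma$, with $f\in F$ and $\gamma\in G_2$,
leaves the vacuum invariant, has no $SU(2)_W$ anomaly, and forbids nucleon decay into SM particles.
We show that, with $\omega=e^{2\pi i/3}$,
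\begin{quote}
{\em if $F$ stabilizes the proton, then $f$ acts as a generation independent phase on each of $Q,U^c,D^c,L,E^c$,
and it multiplies ${\cal O}$ by $\omega$ or $\omega^2$.}
\end{quote}
The argument extends the standard one for generation independent $Z_N$ symmetries \cite{b3}.

The $SU(2)_W$ part of $\gamma$ preserves the direction of the neutral Higgs components, so it is diagonal.
Multiplying $u$ by unbroken color and electromagnetic transformations, we may take $\gamma\in U(1)_Y\times U(1)_X\times U(1)_Z$.
Then $u$ acts on each species by a unitary $3\times3$ matrix.
$R$-parity prevents quarks and leptons from mixing with $g$-quarks and higgsinos, and invariance of the mass terms gives
\begin{equation}
u_Q^tM_uu_U=M_u,\quad u_Q^tM_du_D=M_d,\quad u_L^tM_lu_E=M_l,\quad
u_L^tM_\nu u_L=M_\nu,\quad u_{H^U}^t\,\mu\,u_{H^D}=\mu. \label{inv}
\end{equation}
Thus $u_Q^t$ commutes with $M_uM_u^\dagger$ and $M_dM_d^\dagger$, and it is diagonal in both mass bases.
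As no CKM element vanishes, all its eigenvalues are equal.
The MNS matrix gives the same conclusion for $u_L$. Eq.~(\ref{inv}) now implies
\begin{equation}
u_Q=u_U^{-1}=u_D^{-1}=e^{i\alpha/3},\qquad u_L=u_E^{-1}=e^{i\beta}=\pm1,\qquad
\det u_{H^U}\det u_{H^D}=1.
\end{equation}
We put $\eta=e^{i(\alpha+\beta)}$.
A process among SM particles with $\Delta B=1$ has odd $\Delta L$, so $u$ forbids it exactly when $\eta\neq1$.
The absence of the $SU(2)_W$ anomaly requires
\begin{equation}
1=(\det u_Q)^3\det u_L\det u_{H^U}\det u_{H^D}=\eta^3. \label{eta}
\end{equation}
Hence $\eta=\omega^{\pm1}$.
Finally, $u$ multiplies ${\cal O}$ by $\eta$, while $\gamma$ is generation independent and leaves ${\cal O}$ invariant.
This proves the statement.

Baryon parity and lepton parity have $\eta=-1$ and fail Eq.~(\ref{eta}).
A process with $\Delta B=3$ acquires the phase $\eta^3=1$, so $\Delta B=0$ mod 3 is the strongest rule available.
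There are three consequences for the choice of $F$.
We denote by $\bar F$ the image of $F$ acting on $Q,U^c,D^c,L,E^c$.
The image of $f$ is central in $\bar F$, and its order is divisible by three.
\begin{enumerate}
\item {\em The group $S_4\times A$ does not stabilize the proton if $A$ is finite and its order $|A|$ is prime to three.}
For $n=|A|$, the element $f^n$ would lie in $S_4$ and multiply all the operators (\ref{op}) by the non-real number $\eta^n$.
This is impossible, because every character of $S_4$ is real.
In particular, no choice of representations or VEVs works for $S_4\times Z_2$.
\item {\em If $F$ is connected and simple, then $F=SU(3)$.}
The only other such groups with a non-trivial representation of dimension at most three are $SU(2)$ and $SO(3)$,
whose centers have no element of order three.
\item {\em If $F$ is finite and $f$ is a product of commutators, then 27 divides $|F|$.}
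This is the case in which no Abelian charge of $F$ detects $f$.
We use the following theorem \cite{isaacs}: if a prime $p$ divides the order of the intersection of the center and the commutator subgroup
of a finite group, then its Sylow $p$-subgroups are non-Abelian.
We apply it to $\bar F$ with $p=3$, and note that groups of order 3 and 9 are Abelian.
\end{enumerate}

\subsection{$SU(3)$ Flavor Symmetry}

We now find all assignments for $F=SU(3)_F$.
Each species is a ${\bf 3}$, a ${\bf 3}^*$ or three singlets, which we label by the triality $t=1,-1,0$.
We show that
\begin{quote}
{\em if $SU(3)_F$ stabilizes the proton and has no mixed anomaly with $U(1)_Y$ and $U(1)_X$,
then, up to complex conjugation, its assignment is one of the four in Table 2.
The $SU(3)_F^3$ anomaly cancels within the ${\bf 27}$ multiplets for I, II and III, and not for IV.}
\end{quote}

By section 2.2, $f$ generates the center of $SU(3)_F$.
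The terms with coefficients $Y^{U,D,E,N}$, $k$ and $\lambda$ are invariant under both $u$ and $G_2$, so they have zero triality.
Writing $q,l,h,d,r$ for the trialities of $Q,L,H^U,H^D,g$, we obtain, modulo three,
\begin{equation}
\begin{aligned}
t_U&=-q-h,& t_D&=-q-d,& t_E&=-l-d,\\
t_N&=-l-h,& t_S&=-h-d,& t_{g^c}&=h+d-r.
\end{aligned} \label{tri}
\end{equation}
The triality of ${\cal O}$ is $2q-t_U-t_E=l+h+d$, and it must be non-zero.
After a complex conjugation if necessary,
\begin{equation}
l=1-h-d. \label{l}
\end{equation}

Let $n=t^2\in\{0,1\}$ for each species.
Up to normalization, the $SU(3)_F^2U(1)_Y$ and $SU(3)_F^2U(1)_X$ anomalies are
\begin{align}
A_Y&=(n_Q-2n_U+n_D)+(n_{g^c}-n_g)+(n_E-n_L-n_{H^D}+n_{H^U}), \label{ay}\\
A_X&=6n_Q+3n_U+6n_D-9n_{g^c}-6n_g+n_E+4n_L-6n_{H^D}-4n_{H^U}+5n_S.
\end{align}
It is convenient to replace $A_X$ by
\begin{equation}
A'=\frac{A_X-A_Y}{5}=(n_Q+n_U+n_D)+(-2n_{g^c}-n_g)+(n_L+n_S-n_{H^D}-n_{H^U}). \label{ap}
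\end{equation}
Using Eqs.~(\ref{tri}) and (\ref{l}), we find, modulo three,
\begin{equation}
A_Y-A'\equiv n_E+n_L-n_{H^U}-n_S\equiv(h-1)^2+(1-h-d)^2-h^2-(h+d)^2\equiv d-h-1 .
\end{equation}
Therefore $d\equiv h+1$, which leaves three cases.
In each case, the three brackets of Eqs.~(\ref{ay}) and (\ref{ap}) contribute to $(A_Y,A')$ as follows:
\begin{equation}
\begin{array}{c|ccc|ccc|c}
 &\multicolumn{3}{c|}{\mbox{quarks}}&\multicolumn{3}{c|}{g\mbox{-quarks}}&\mbox{colorless}\\
(h,d)&q=0&q=1&q=-1&r=0&r=1&r=-1&\\ \hline
(0,1)&(1,1)&(0,3)&(-1,2)&(1,-2)&(-1,-1)&(0,-3)&(0,0)\\
(-1,0)&(-2,1)&(2,2)&(0,3)&(1,-2)&(0,-3)&(-1,-1)&(1,1)\\
(1,-1)&(-1,2)&(-1,2)&(2,2)&(0,0)&(0,-3)&(0,-3)&(-1,-1)
\end{array}
\end{equation}
We must take one entry from each block of a row so that the sum is $(0,0)$.
The first row gives $(q,r)=(0,1),(1,-1),(-1,0)$, which are the assignments I, II and III.
The second row gives only $(q,r)=(0,0)$, which is IV.
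In the third row $A_Y$ is $-2$ or $1$, so there is no solution.

The $SU(3)_F^3$ anomaly is
\begin{equation}
A_F=6t_Q+3(t_U+t_D+t_g+t_{g^c})+2(t_L+t_{H^U}+t_{H^D})+t_E+t_N+t_S .
\end{equation}
Inserting Table 2, we get $A_F=0$ for I, II and III, and $A_F=-3$ for IV. This completes the classification.
Anomalies with one $SU(3)_F$ generator vanish by tracelessness,
so for I, II and III the three ${\bf 27}$ multiplets form an anomaly-free representation of $G_{SM}\times U(1)_X\times SU(3)_F$.
We include $U(1)_Z$ and global anomalies in section 5.2.

The extra gauge symmetry is essential for this result.
Without extra U(1)s, the higgsino and Majorana masses would require $t_S=t_N=0$, that is $(h,d)=(-1,1)$.
Then only the first bracket of Eq.~(\ref{ay}) survives, and it equals $-1$ or $2$.

The assignment I is the simplest:
\begin{equation}
H^D,\ g\sim{\bf 3},\qquad D^c,\ E^c,\ S\sim{\bf 3}^*,\qquad Q,\ U^c,\ L,\ N^c,\ H^U,\ g^c\sim{\bf 1}+{\bf 1}+{\bf 1}. \label{I}
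\end{equation}
For comparison, the lepton flavor $SU(3)$ of refs.~\cite{dgt,dk}, extended so that $W_{LQ}$ is invariant,
acts on $L,g,E^c,N^c,g^c$ and has $A_X=-10$.
Eq.~(\ref{I}) is its image under $L\leftrightarrow H^D$, $g^c\leftrightarrow D^c$, $N^c\leftrightarrow S$,
the exchange familiar from the alternative left-right model \cite{ma}.

\subsection{Exotic Quark Decay and Proton Stability}

It remains to show that these assignments do stabilize the proton.
For the assignment I, Tables 1 and 2 give, on every species,
\begin{equation}
B=t+\frac{3x+2y}{15}, \label{B}
\end{equation}
where $B$ is baryon number with $B(g)=-B(g^c)=1/3$. Hence
\begin{equation}
U_B\equiv\exp\left[\frac{2\pi i}{3}B\right]=\omega^{t}\exp\left[\frac{2\pi i}{45}(3x+2y)\right] \label{UB}
\end{equation}
is an element of the gauge group: it is a central element of $SU(3)_F$ times a $U(1)_X\times U(1)_Y$ transformation.
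The trialities of II and III differ from those of I by $\pm y$ modulo three,
so the same $U_B$ is obtained with a different hypercharge rotation.\footnote{For IV one has
$B\equiv t+y/3-(x+z)/4$ modulo three, with $B(g)=-B(g^c)=-2/3$.
The $g$-quarks are diquarks, and $U_B$ is unbroken if $\Phi$ and $\Phi^c$ have trialities $-1$ and $1$.
We do not pursue this case, which needs further singlets to cancel $A_F$.}

The transformation $U_B$ acts trivially on every component of $H^U$, $H^D$ and $S$.
It also acts trivially on any $G_{SM}\times U(1)_X$ singlet of zero triality, such as $\Phi$, $\Phi^c$ or an $SU(3)_F$ adjoint.
So $U_B$ is unbroken {\em for any size and any direction} of the VEVs of these fields.
Since it is a gauge symmetry, it is respected by operators of every dimension, by soft terms and by non-perturbative effects. Thus
\begin{equation}
\Delta B=0\pmod 3 . \label{rule}
\end{equation}
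Provided that no light singlet of non-zero triality is added, the proton is the lightest state with $U_B=\omega$, and it is exactly stable.
Neutron-antineutron oscillation and dinucleon decay are forbidden as well.

For I, II and III, the terms of $W_{DQ}$ have $B=\pm1$ and vanish to all orders, while those of $W_{LQ}$ have $B=0$.
We did not impose this: anomaly cancellation has selected leptoquarks.
For the assignment I, all three terms of $W_{LQ}$ are $SU(3)_F$ invariant at the renormalizable level, and proton decay places no bound on them.

The requirement that $g$-quarks decay within about 0.1 sec \cite{bbn} is now easy to meet.
As an estimate, a two-body decay through a coupling $\lambda_{LQ}$ gives
\begin{equation}
\tau_g\sim\frac{16\pi}{\lambda_{LQ}^2m_g}\simeq\frac{3\times10^{-27}\ {\rm sec}}{\lambda_{LQ}^2}\left(\frac{10\ {\rm TeV}}{m_g}\right).
\end{equation}
If the sfermion mass $M$ exceeds $m_g$, a fermionic $g$-quark decays into a quark, a lepton and a neutralino, which we assume to be lighter.
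The rate is then $\Gamma\sim\lambda_{LQ}^2\kappa^2m_g^5/(10^3\pi^3M^4)$, where $\kappa$ is the neutralino coupling.
Even for $m_g=10$ TeV and $M=10^4$ TeV, it suffices that $\lambda_{LQ}\kappa\gtrsim10^{-5}$.

The construction also relates the selection rule to the number of generations $N_g$.
The anomaly sums for I are unchanged if $SU(3)_F$ is replaced by $SU(N_g)_F$,
and Eq.~(\ref{B}) then gives $\Delta B=0$ mod $N_g$.
The flavor center thus gauges the rule which holds accidentally in the SM \cite{koren}.
Three is the smallest $N_g$ for which both $\Delta B=1$ and $\Delta B=2$ are forbidden.

\section{The Model A}

From now on we use the assignment I.
In the model A the full $SU(3)_F$ is gauged, and there is one adjoint flavon $\Sigma=M_P\,\sigma$.
We write triplets as columns and antitriplets as rows. The superpotential is
\begin{align}
W={}&Y^U_{ijk}H^U_iQ_jU^c_k+Y^N_{ijk}H^U_iL_jN^c_k+Y^M_{ij}\Phi N^c_iN^c_j+\lambda^{(4)}_{ijk}g^c_iL_jQ_k\nonumber\\
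&+\sum_{n=0}^2\Big[Y^D_{in}Q_i(D^c\sigma^nH^D)+Y^E_{in}L_i(E^c\sigma^nH^D)+\lambda_{in}H^U_i(S\sigma^nH^D)\nonumber\\
&\qquad\quad+k_{in}g^c_i(S\sigma^ng)+\lambda^{(3)}_{in}U^c_i(E^c\sigma^ng)+\lambda^{(5)}_{in}N^c_i(D^c\sigma^ng)\Big].
\end{align}
This form of the Yukawa couplings holds to all orders in $\sigma$.
Indeed, the Cayley-Hamilton theorem reduces higher powers to $1,\sigma,\sigma^2$,
and the traces of powers of $\sigma$ can be absorbed in the coefficients.

We write the VEVs as
\begin{equation}
\langle\sigma\rangle=\epsilon\,{\rm diag}(\zeta_0,\zeta_1,\zeta_2),\qquad
\langle H^D_a\rangle=v_a,\qquad \langle S_a\rangle=s_a\qquad(a=0,1,2),
\end{equation}
where $0<\epsilon\ll1$, the $\zeta_a$ are distinct numbers of order one, and all $v_a$ and $s_a$ are non-zero.
The mass matrices of down-type quarks, charged leptons, higgsinos and $g$-quarks then factorize:
\begin{equation}
M_d=Y^D{\cal E}K(v),\qquad M_l=Y^E{\cal E}K(v),\qquad \mu=\lambda\,{\cal E}K(s),\qquad M_g=k\,{\cal E}K(s),
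\end{equation}
where
\begin{equation}
{\cal E}={\rm diag}(1,\epsilon,\epsilon^2),\qquad K(v)_{na}=\zeta_a^nv_a,\qquad
\det K(v)=v_0v_1v_2\prod_{a<b}(\zeta_b-\zeta_a)\neq0 .
\end{equation}
For invertible $Y$, the min-max principle bounds the singular values $m_0\ge m_1\ge m_2$ of $Y{\cal E}K$ by
\begin{equation}
\frac{\epsilon^n}{\|Y^{-1}\|\,\|K^{-1}\|}\le m_n\le\epsilon^n\,\|Y\|\,\|K\|, \label{hier}
\end{equation}
where $\|\cdot\|$ is the operator norm.
Therefore, when the couplings and $K$ have no hierarchy of their own, all four spectra follow the pattern $1:\epsilon:\epsilon^2$.
This explains why the down-type quarks and the charged leptons have similar hierarchies,
and it predicts the same hierarchy for higgsinos and $g$-quarks.

The idea of raising the rank of a mass matrix by successive powers of one spurion appears in refs.~\cite{rank}.
That of obtaining hierarchical charged leptons with large mixing from a symmetry of $E^c$ appears in ref.~\cite{u2}.
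Here the fields on which the symmetry acts are fixed by the solution I of section 2.3.

As an example we take the vacuum discussed in section 5,
\begin{equation}
\zeta_a=\omega^a,\qquad v_a=v_d/\sqrt3,\qquad s_a=s/\sqrt3, \label{vacA}
\end{equation}
for which $K(v)/v_d$ is unitary. The masses in Eq.~(\ref{masses}) are reproduced by
\begin{equation}
\epsilon=0.025,\quad v_dY^D={\rm diag}(2.89,\,2.20,\,4.66)\ {\rm GeV},\quad
v_dY^E={\rm diag}(1.75,\,4.11,\,0.78)\ {\rm GeV}.
\end{equation}
These six couplings lie within a factor of six.
The corresponding couplings in the two examples of ref.~\cite{do} spread over a factor of several thousand.

The symmetry does not restrict $M_u$, the Dirac neutrino mass $M_D$ or the Majorana mass $M_R$.
We order the rows as $(d,s,b)$ and $(e,\mu,\tau)$ and write $M_R=C^tC$. The choice
\begin{equation}
M_u=V_{CKM}^t\,{\rm diag}(m_u,m_c,m_t),\qquad
M_D=V_{MNS}^*\,{\rm diag}(\sqrt{m_{\nu_1}},\sqrt{m_{\nu_2}},\sqrt{m_{\nu_3}})\,C \label{fit}
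\end{equation}
gives $M_\nu=M_DM_R^{-1}M_D^t=V_{MNS}^*\,{\rm diag}(m_{\nu_i})V_{MNS}^\dagger$, as in ref.~\cite{ci}.
Hence all the measured masses and mixings can be reproduced.
This includes $\theta_{13}\neq0$, whereas the examples of ref.~\cite{do} have $\theta_{13}=0$.
Eq.~(\ref{fit}) is a fit: the model predicts no mixing angle, and it does not explain the up-type hierarchy or the smallness of the CKM angles.

\section{The Model B}

In the model B we gauge only the subgroup $\Delta(27)$. Its generators act on a triplet $\psi$ as
\begin{equation}
(f_1\psi)_a=\omega^a\psi_a,\qquad (f_2\psi)_a=\psi_{a-1},\qquad f_1f_2f_1^{-1}f_2^{-1}=\omega,
\end{equation}
where all indices are taken modulo three.
The triplets and antitriplets are those of Eq.~(\ref{I}).
The three generations $\phi_j$ of every other species transform as
\begin{equation}
f_1:\ \phi_j\to\omega^j\phi_j,\qquad f_2:\ \phi_j\to\phi_j\qquad(j=0,\pm1). \label{sing}
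\end{equation}
The commutator acts as $\omega^t$ on all species, so Eqs.~(\ref{UB}) and (\ref{rule}) remain valid.
The bound of section 2.2 on the order of the group is therefore attained.
The anomalies are shown to cancel in section 5.2.

For an antitriplet $\psi'$ and a triplet $\psi$, we define $[\psi'\psi]_j=\sum_a\psi'_{a+j}\psi_a$.
Up to normalization, this is the only bilinear which is invariant under $f_2$ and acquires $\omega^{-j}$ under $f_1$.
The renormalizable Yukawa couplings are
\begin{align}
W={}&\sum_j\Big(Y^D_jQ_j[D^cH^D]_j+Y^E_jL_j[E^cH^D]_j+\lambda_jH^U_j[SH^D]_j+k_jg^c_j[Sg]_j\nonumber\\
&\qquad+\lambda^{(3)}_jU^c_j[E^cg]_j+\lambda^{(5)}_jN^c_j[D^cg]_j+Y^M_j\Phi N^c_jN^c_{-j}\Big)\nonumber\\
&+\sum_{i,j}\Big(Y^U_{ij}Q_iU^c_jH^U_{-i-j}+Y^N_{ij}L_iN^c_jH^U_{-i-j}+\lambda^{(4)}_{ij}L_iQ_jg^c_{-i-j}\Big).
\end{align}
As in ref.~\cite{do}, we treat the directions of the Higgs VEVs as inputs. We take
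\begin{equation}
\langle H^D_a\rangle=v_d\,\delta_{a0},\qquad\langle S_a\rangle=s\,\delta_{a0},\qquad\langle H^U_j\rangle=w_j\neq0 . \label{vacB}
\end{equation}
The down-type quarks, charged leptons, higgsinos and $g$-quarks have no generation mixing in this basis.
Their masses are $|Y^D_j|v_d$, $|Y^E_j|v_d$, $|\lambda_j|s$ and $|k_j|s$.
The remaining Dirac matrices are
\begin{equation}
(M_u)_{ij}=Y^U_{ij}w_{-i-j},\qquad (M_D)_{ij}=Y^N_{ij}w_{-i-j},
\end{equation}
and $M_R$ is nonsingular for generic $Y^M_j$.
Each entry of $M_u$ and $M_D$ has its own coupling, so Eq.~(\ref{fit}) again reproduces all masses and mixings.
For example, we give the third generation the index 0 and put $(w_0,w_1,w_{-1},v_d)=(170,20,20,24)$ GeV.
Then $|Y^U_{00}|\simeq1.0$, the next largest coupling is $m_t|V_{ts}|/(20\ {\rm GeV})\simeq0.35$, and $|Y^D_0|\simeq0.12$.

This vacuum gives a prediction for the $g$-quarks.
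Let $P_{ab}$ be the squared modulus of the coupling of $g_a$ to the charged lepton $E^c_b$, summed over $u^c,c^c,t^c$.
The sum does not depend on the rotation to the up-type mass basis, and we find
\begin{equation}
P_{ab}=|\lambda^{(3)}_{b-a}|^2 . \label{circ}
\end{equation}
Nine quantities are fixed by three parameters, which gives six tree-level relations.
The three $g$-quarks couple to right-handed charged leptons with the same total strength, and with the lepton flavors cyclically permuted.

\section{Symmetry Breaking in Extended Sector}

\subsection{Higgs and $g$-quark Sector}

In the model A, $\langle\Sigma\rangle$ breaks $SU(3)_F$ to its Cartan subgroup $U(1)^2$.
We neglect the electroweak VEVs and the $O(\epsilon)$ gauge kinetic mixing. The potential of the $S_a$ is then
\begin{equation}
V_S=-\sum_am_a^2|S_a|^2+\frac{25g_X^2}{2}\Big(\sum_a|S_a|^2\Big)^2
+\frac{g_F^2}{4}\Big[\sum_a|S_a|^4-\frac13\Big(\sum_a|S_a|^2\Big)^2\Big].
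\end{equation}
We assume, as usual, that the soft squared mass of $S$ is negative.
Since $SU(3)_F$ is broken only by $\sigma$, we have $m_a^2=\bar m^2(1+O(\epsilon))$, where $\bar m^2>0$ is the average.
The potential is strictly convex in the variables $|S_a|^2$, and for small $\epsilon$ its minimum is
\begin{equation}
|s_a|^2=\frac{\bar m^2}{75g_X^2}+\frac{2(m_a^2-\bar m^2)}{g_F^2}.
\end{equation}
The three phases can be removed by $U(1)_X\times U(1)^2$.
Thus the direction of $s_a$ in Eq.~(\ref{vacA}) follows at leading order, without explicit flavor breaking.
All three U(1)s are broken, and the three singlinos become massive by pairing with the three gauginos.

At this order the flavor $D$-terms vanish, and only the doublet $\sum_as_aH^D_a$ mixes with the $H^U_i$.
If the two orthogonal doublets have positive squared masses, the direction of $v_a$ in Eq.~(\ref{vacA}) follows too.
Corrections of order $\epsilon$ change only $K$, and Eq.~(\ref{hier}) still applies.

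The flavor gauge bosons induce four-fermion operators with coefficients up to $O(1/s^2)$.
The generic bound from kaon mixing \cite{inp} suggests $s\gtrsim10^4$ TeV.
For such $s$, the lightest $g$-quark and higgsinos are near $\epsilon^2s\sim10$ TeV.
These are order of magnitude estimates.
They mean that the model A has heavy scalars, and that its electroweak scale is more finely tuned than in ref.~\cite{do}.

The model B has no flavor gauge bosons and no $\epsilon^2$ suppression, so these two reasons for a large $s$ are absent.
The directions (\ref{vacB}) are controlled by flavor breaking soft scalar masses.
Every such term $\phi_i^\dagger\phi_j$ has zero triality.
It can therefore come from hidden sector fields in one-dimensional representations of $\Delta(27)$, which do not break $U_B$.
We assume the scalars to be heavy enough to suppress flavor changing neutral currents.
We have not analyzed these processes in detail, nor the dark matter abundance, in either model.

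\subsection{Flavon Sector}

For the assignment I, the ${\bf 27}$ multiplets contribute $A_Z=8$ to the $SU(3)_F^2U(1)_Z$ anomaly,
where $A_Z$ is the sum of $z$ over all triplets and antitriplets.
We cancel it with the $G_{SM}\times U(1)_X$ singlets $\Psi,\Psi^c,\chi_j,\chi^c_j$ of Table 3.
The triplet $\Psi$ contributes $-8$ to $A_Z$, and $\Psi^c$ cancels its $SU(3)_F^3$ anomaly.
The three $\chi_j$ cancel its $U(1)_Z^3$ and gravitational anomalies.
Hence all perturbative anomalies of $G_2\times SU(3)_F$ vanish.

For the model B we use an embedding in a continuous group, following the method of ref.~\cite{lr}.
We define an auxiliary $U(1)_P$ under which the generation $j=0,\pm1$ of $Q,U^c,L,N^c,H^U,g^c,\chi,\chi^c$ has charge $j$,
and all other fields are neutral.
Anomalies odd in $P$ cancel between $j=1$ and $j=-1$.
The $U(1)_P^2U(1)_{Y,X,Z}$ anomalies are proportional to the following sums, in the order of the fields just listed:
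\begin{equation}
\begin{aligned}
y:&\quad 6-12-6+0+6+6+0+0=0,\\
x:&\quad 6+3+4+0-4-9+0+0=0,\\
z:&\quad -6-3+4-4+4-3+8+0=0.
\end{aligned}
\end{equation}
So $G_2\times SU(3)_F\times U(1)_P$ has no perturbative anomaly.
Its only possible global anomaly is that of $SU(2)_W$ \cite{witten},\footnote{We use the bordism method of ref.~\cite{bord},
with the gauge group taken as a direct product.
Its classifying space has torsion-free homology in even degrees only.
The Atiyah-Hirzebruch spectral sequence then bounds $\Omega_5^{\rm Spin}$ by the cohomology of $Sq^2$ in degree four.
The relations $Sq^2c_1=c_1^2$ for $U(1)$ and $Sq^2c_2=c_3$ for $SU(3)$, with the K\"unneth formula, leave only the class $c_2$ of $SU(2)_W$.}
which is absent because the ${\bf 27}$ multiplets contain 18 doublets.
The $\Delta(27)$ of section 4 is a subgroup of $SU(3)_F\times U(1)_P$, in which $f_1$ is accompanied by $e^{2\pi iP/3}$.
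Therefore both models are free of perturbative and global anomalies.

The high energy VEVs follow, for example, from
\begin{equation}
W_\Phi=T_1(\Phi\Phi^c-V^2)+\Phi\Psi^c\Psi+\Phi^c\sum_j\chi_j\chi^c_{-j}
+M_P^2\left[T_2\,{\rm tr}\,\sigma^2+T_3({\rm tr}\,\sigma^3-3\epsilon^3)\right],
\end{equation}
where $T_{1,2,3}$ are gauge singlets, coefficients of order one are omitted, and the last bracket is present only in the model A.
The $F$-terms of $T_2$ and $T_3$ give $\sigma^3=\epsilon^3$, and the $D$-terms make $\sigma$ a normal matrix.
There is a supersymmetric vacuum at
\begin{equation}
\langle\Phi\rangle=\langle\Phi^c\rangle=V,\qquad\langle\sigma\rangle=\epsilon\,{\rm diag}(1,\omega,\omega^2),
\end{equation}
with all other VEVs zero. In this vacuum $\Psi,\Psi^c,\chi_j$ and $\chi^c_j$ have masses of order $V$.

Among these singlets only $\Psi$ and $\Psi^c$ are charged under $U_B$, which forbids their tadpoles.
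Other allowed terms can shift the neutral VEVs, but $\Psi=\Psi^c=0$ remains a solution and Eq.~(\ref{rule}) is unaffected.
The right-handed neutrino scale $V$ is a free parameter, no longer restricted by the proton and $g$-quark life times.

\section{Summary}

We have studied which flavor symmetries can stabilize the proton in the extra U(1) model. Our results are as follows:
\begin{enumerate}
\item No unbroken anomaly-free element of $G_2\times S_4\times Z_2$ forbids proton decay in a realistic vacuum.
Among connected simple flavor groups, only $SU(3)$ provides one.
\item Up to conjugation, exactly three $SU(3)_F$ assignments stabilize the proton and make the three ${\bf 27}$ multiplets
anomaly-free under $G_{SM}\times U(1)_X\times SU(3)_F$.
They give $\Delta B=0$ mod 3 to all orders and for any direction of the Higgs VEVs, and they make the $g$-quarks leptoquarks.
\item With one adjoint flavon, the same symmetry gives the hierarchy $1:\epsilon:\epsilon^2$ in four sectors (model A).
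\item Among finite groups in which the protecting element is a product of commutators, the minimal order is 27.
It is attained by an anomaly-free model with realistic masses and the leptoquark relations (\ref{circ}) (model B).
\end{enumerate}
The observation of nucleon decay or of neutron-antineutron oscillation, at any rate, would exclude both models.

\appendix

\section{Experimental Values}

For ease of comparison we use the central values of the running masses at $m_Z$ \cite{mass} adopted in ref.~\cite{do}:
\begin{equation}
\begin{array}{lll}
m_d=2.91\ {\rm MeV},& m_s=55\ {\rm MeV},& m_b=2.89\ {\rm GeV},\\
m_e=0.48657\ {\rm MeV},& m_\mu=102.72\ {\rm MeV},& m_\tau=1.746\ {\rm GeV}.
\end{array} \label{masses}
\end{equation}
In section 4 we also use $m_t=172.5$ GeV and $|V_{ts}|\simeq0.04$.
These numbers enter only the numerical examples.

\section{Representations of Superfields}

\begin{table}[htbp]
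\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
 &$Q$&$U^c$&$E^c$&$D^c$&$L$&$N^c$&$H^D$&$g^c$&$H^U$&$g$&$S$\\ \hline
$SU(3)_c$&$3$&$3^*$&$1$&$3^*$&$1$&$1$&$1$&$3^*$&$1$&$3$&$1$\\ \hline
$SU(2)_W$&$2$&$1$&$1$&$1$&$2$&$1$&$2$&$1$&$2$&$1$&$1$\\ \hline
$y$&$1$&$-4$&$6$&$2$&$-3$&$0$&$-3$&$2$&$3$&$-2$&$0$\\ \hline
$x$&$1$&$1$&$1$&$2$&$2$&$0$&$-3$&$-3$&$-2$&$-2$&$5$\\ \hline
$z$&$-1$&$-1$&$-1$&$2$&$2$&$-4$&$-1$&$-1$&$2$&$2$&$-1$\\ \hline
$R$&$-$&$-$&$-$&$-$&$-$&$-$&$+$&$+$&$+$&$+$&$+$\\ \hline
$3B$&$1$&$-1$&$0$&$-1$&$0$&$0$&$0$&$-1$&$0$&$1$&$0$\\ \hline
\end{tabular}
\caption{Gauge charges and $R$-parity, taken from ref.~\cite{do}, and the baryon number of Eq.~(\ref{B}).}
\bigskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c||c|c|}
\hline
 &$Q$&$U^c$&$E^c$&$D^c$&$L$&$N^c$&$H^D$&$g^c$&$H^U$&$g$&$S$&$A_F$&$A_Z$\\ \hline
I&$0$&$0$&$-1$&$-1$&$0$&$0$&$1$&$0$&$0$&$1$&$-1$&$0$&$8$\\ \hline
II&$1$&$-1$&$-1$&$1$&$0$&$0$&$1$&$-1$&$0$&$-1$&$-1$&$0$&$-4$\\ \hline
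III&$-1$&$1$&$-1$&$0$&$0$&$0$&$1$&$1$&$0$&$0$&$-1$&$0$&$-16$\\ \hline
IV&$0$&$1$&$1$&$0$&$-1$&$-1$&$0$&$-1$&$-1$&$0$&$1$&$-3$&$-4$\\ \hline
\end{tabular}
\caption{The $SU(3)_F$ assignments which stabilize the proton and have $A_Y=A_X=0$.
The trialities $1,-1,0$ stand for ${\bf 3}$, ${\bf 3}^*$ and three singlets.}
\bigskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 &$\Phi$&$\Phi^c$&$\Psi$&$\Psi^c$&$\chi_j$&$\chi^c_j$&$T_{1,2,3}$&$\Sigma$\\ \hline
$SU(3)_F$&${\bf 1}$&${\bf 1}$&${\bf 3}$&${\bf 3}^*$&${\bf 1}$&${\bf 1}$&${\bf 1}$&${\bf 8}$\\ \hline
$z$&$8$&$-8$&$-8$&$0$&$8$&$0$&$0$&$0$\\ \hline
\end{tabular}
\caption{The $G_{SM}\times U(1)_X$ singlets, with $j=0,\pm1$.
In the model B, $\Sigma$ and $T_{2,3}$ are absent, and $\chi_j,\chi^c_j$ transform as in Eq.~(\ref{sing}).}
\end{table}

\end{document}
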